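\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\G}{\mathcal G}
\newcommand{\proofof}{\noindent{\bf Proof.\ }}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{On the de Bruijn--Erd\H{o}s constant for two consecutive gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize When points are placed one by one on a circle, the best asymptotic bound for the ratio of the largest to the smallest sum of two consecutive gaps is $1.74\ldots$}
\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize De Bruijn--Erd\H{o}s problem, stick breaking, consecutive gaps, substitutions}
\end{quote}

The first $n$ terms of a sequence of distinct points of $\mathbb R/\mathbb Z$ divide this circle into $n$ \emph{gaps}. Let $M_n^{(r)}$ and $m_n^{(r)}$ be the largest and the smallest total length of $r$ consecutive gaps, and put
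\[
\mu_r=\inf\ \limsup_{n\to\infty}\ M_n^{(r)}/m_n^{(r)},
\]
where the infimum is over all such sequences.

We are concerned with $r=2$. We drop the superscript and call the union of two consecutive gaps a \emph{span}. Each new point cuts a gap into two \emph{pieces}; this destroys two spans and creates three, each contained in an old one. So $M_n$ is nonincreasing. The lengths of the spans add up to $2$, whence
\[
m_n\le 2/n\le M_n .
\]

De Bruijn and Erd\H{o}s \cite{dBE} proved in 1949 that $\mu_1=2$ and $\mu_r\ge 1+1/r$. For large $r$, the order of $\mu_r-1$ is now known to be $(\log r)/r$ (cf.\ \cite{CS}, \cite{K2}), but no $\mu_r$ with $r\ge2$ has been computed. Korsky \cite{K1} proved that $\mu_2\ge5/3$ and conjectured that $\mu_2=2$. Bevan \cite{Be} announced a disproof, in the form
\[
\mu_2\le 1+\sigma_0=1.75487\ldots,\qquad\text{where }\sigma_0^2+\sigma_0^3=1,
\]
and gave upper bounds for other small $r$. He asked for which $r$ his bounds are tight, and what the exact value of $\mu_2$ is. The theorem below answers the first question in the negative for $r=2$. It answers the second only in part: it gives two decimals, not a closed form.

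\begin{theorem}
We have $1.74\le\mu_2<1.75$.
\end{theorem}

The proof consists of eight propositions. The first is the upper bound, and the other seven lead to the lower bound. Every numerical verification can be done with a pocket calculator.

\begin{prop}\label{upper}
We have $\mu_2<7/4$.
\end{prop}
\proofof
We give each gap one of seven types, and mark one of its two ends. A gap is cut into a small piece, at the marked end, and a big piece. The \emph{inner} end of a piece is the new point, and the other end is \emph{outer}. The big piece is always marked at its outer end. The remaining rules are as follows.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{small : big}&\text{small piece and its mark}&\text{big piece}\\ \hline
P_0&3430:6570&Q_0,\ \text{outer}&P_1\\
P_1&1996:4574&P_0,\ \text{inner}&P_2\\
P_2&1332:3242&P_0,\ \text{outer}&P_0\\
Q_0&3371:6629&P_0,\ \text{outer}&Q_1\\
Q_1&2127:4502&P_0,\ \text{outer}&Q_2\\
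Q_2&1384:3118&P_0,\ \text{inner}&Q_3\\
Q_3&873:2245&P_0,\ \text{inner}&Q_0
\end{array}
\]
At each step we cut the longer gap of a largest span. This gap is longer than both of its neighbours.

The \emph{state} of a division point is $(T^\pm,U^\pm;t)$. Here $T$ and $U$ are the types of the longer and the shorter adjacent gap, a sign is $+$ when the point is the marked end of that gap, and $t$ is the ratio of the shorter length to the longer. The state changes only when the longer gap is cut, and we denote this change by an arrow. Put
\[
I=\Big[0.5468,\ \frac{0.3371}{0.5468}\Big],\quad
J=\Big[0.4103,\ \frac{0.1996}{0.4103}\Big],\quad
K=[0.3883,\ 0.3889].
\]
The rules give, for $t\in I$,
\begin{multline*}
(P_0^+,P_0^+;t)\to(P_0^+,Q_0^+;\tfrac{0.343}{t})\to(Q_0^+,Q_0^+;t)\\
\to(Q_0^+,P_0^+;\tfrac{0.3371}{t})\to(P_0^+,P_0^+;t),
\end{multline*}
and also
\begin{align*}
(P_0^-,P_0^-;t)&\to(P_1^+,P_0^-;\tfrac{t}{0.657})\to(P_0^-,P_0^-;\tfrac{0.1996}{t})&&(t\in J),\\
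(Q_0^-,P_0^+;t)&\to(Q_1^+,P_0^+;\tfrac{t}{0.6629})\to(P_0^+,P_0^+;\tfrac{0.2127}{t})&&(t\in K).
\end{align*}
Since $0.3371/I=I$, $0.1996/J=J$ and $0.2127/K\subset I$, this set of states is closed under the arrow. A new point enters it as follows, according to the type of the gap that was cut:
\[
\begin{array}{ll}
P_0:&(P_1^-,Q_0^-;\tfrac{3430}{6570})\to(P_2^+,Q_0^-;\tfrac{3430}{4574})\to(Q_0^-,P_0^+;\tfrac{1332}{3430}\in K),\\[3pt]
P_1:&(P_2^-,P_0^+;\tfrac{1996}{4574})\to(P_0^+,P_0^+;\tfrac{1996}{3242}\in I),\\[3pt]
P_2:&(P_0^-,P_0^-;\tfrac{1332}{3242}\in J),\\[3pt]
Q_0:&(Q_1^-,P_0^-;\tfrac{3371}{6629})\to(Q_2^+,P_0^-;\tfrac{3371}{4502})\to(P_0^-,P_0^-;\tfrac{1384}{3371}\in J),\\[3pt]
Q_1:&(Q_2^-,P_0^-;\tfrac{2127}{4502})\to(Q_3^+,P_0^-;\tfrac{2127}{3118})\to(P_0^-,P_0^-;\tfrac{873}{2127}\in J),\\[3pt]
Q_2:&(Q_3^-,P_0^+;\tfrac{1384}{3118})\to(Q_0^+,P_0^+;\tfrac{1384}{2245}\in I),\\[3pt]
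Q_3:&(Q_0^-,P_0^+;\tfrac{873}{2245}\in K).
\end{array}
\]

We start with four gaps of type $P_0$, with lengths proportional to $100$, $45$, $27$, $60$ in cyclic order. The marks are at the point between $45$ and $27$ and at the point between $60$ and $100$. The initial states are $(P_0^+,P_0^+;0.6)$ and $(P_0^-,P_0^-;0.45)$, so only the states displayed above ever occur.

Consider the gap cut at time $n$. Let $\ell$ be its length and $s$ that of its small piece. Let $a$ and $c$ be the lengths of its neighbours at the marked and the unmarked end. After scaling, the list of states gives
\[
\begin{array}{c|c|c|c|c}
\text{type}&\ell&s&a&c\\ \hline
P_0&10000&3430&[5468,6273]&[4103,4865]\\
P_1&6570&1996&[4103,4865]&3430\\
P_2&4574&1332&3430&1996\\
Q_0&10000&3371&[5468,6165]&[3883,3889]\\
Q_1&6629&2127&[3883,3889]&3371\\
Q_2&4502&1384&3371&2127\\
Q_3&3118&873&2127&1384
\end{array}
\]
In every row we have
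\[
s<c<a,\qquad 4a<3\ell,\qquad 4\ell<3a+7s.
\]
Hence $M_n=\ell+a$, and the three new spans $a+s$, $\ell$ and $\ell-s+c$ all exceed $4M_n/7$. The ranges are compact, so they all exceed $M_n/\mu'$ for some fixed $\mu'<7/4$.

As $M_n$ is nonincreasing, every span present at time $n$, except possibly the four initial ones, exceeds $M_n/\mu'$. Summing the lengths shows that $M_n\to0$. So the initial spans disappear, and from then on $M_n\le\mu'm_n$.\done

For the lower bound it is convenient to compare spans on both sides of a step. By a \emph{$\mu$-process} we mean an infinite sequence of subdivisions of $[0,1]$, with gaps of length zero allowed, such that:
\begin{itemize}
\item the first subdivision has two gaps, and each step cuts one gap in two;
\item every span present before a step is at most $\mu$ times as long as every span present after it.
\end{itemize}
In a $\mu$-process all spans have positive length. After step $j$ there are $j+1$ spans, of total length at most $2$, so the spans before that step are at most $2\mu/(j+1)$. Thus every span is eventually destroyed, and every gap of positive length is eventually cut.

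\begin{prop}\label{limit}
If $\mu>\mu_2$, a $\mu$-process exists.
\end{prop}
\proofof
Take $\mu'<\mu$ and a sequence with $M_n\le\mu'm_n$ for all large $n$. Following the distinction between slow and fast steps in \cite{K1}, call the step from $n$ to $n+1$ \emph{irregular} if $M_n>\mu m_{n+1}$. For large $n$ this implies $M_{n+1}<(\mu'/\mu)M_n$. Since $M_n\ge2/n$, only $O(\log n)$ of the first $n$ steps are irregular.

Fix $d$, let $N$ be large, and choose $\lfloor N/2\rfloor$ non-overlapping spans at time $N$. Each of these arcs has length at least $2/(\mu N)$, whereas the gaps at a later time $n$ have length at most $2\mu/n$. So each arc has received at least $d$ points by time $\lceil\mu^2(d+2)N\rceil$. Only $O_d(\log N)$ arcs are affected by an irregular step before that time. Rescaling one of the others gives $d$ steps of a $\mu$-process.

Now let $d\to\infty$. By diagonal extraction we may assume that, for each $j$, the rank of the gap cut at step $j$ is eventually constant and the position of the cut converges. The limit is a $\mu$-process.\done

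From now on we write
\[
\mu=1+\sigma,\qquad \rho=1/\mu,\qquad \tau=\sigma/\mu=1-\rho .
\]
When a gap $G$ is cut into unequal pieces, let $S(G)$ be the small piece and $B(G)$ the big one. Let $A(G)$ and $C(G)$ be the neighbours of $G$ at that moment, adjacent to $S(G)$ and $B(G)$ respectively. We denote by $s_G$, $a_G$, $c_G$ the lengths of $S(G)$, $A(G)$, $C(G)$ divided by the length $|G|$.

\begin{prop}\label{structure}
Let $0<\sigma<\sigma_0$. In a $\mu$-process, the longer of two adjacent gaps is always cut first. Moreover, there is a nonempty family $\G$ of gaps, stable under $S$, $B$, $A$ and $C$, such that every $G\in\G$ satisfies
\[
s_G<a_G\le\sigma,\qquad s_G\ge\rho-\tau a_G,
\]
\[
A(B(G))=C(G),\qquad C(B(G))=S(G).
\]
\end{prop}
\proofof
Suppose that $G$ is cut while adjacent to $N$. Comparing the old span $G\cup N$ with the new span $G$ gives $|N|\le\sigma|G|$. Every span is destroyed, so of two adjacent gaps the shorter is at most $\sigma$ times the longer, and the longer is cut first.

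Let $G$ have positive length and two neighbours, and omit the index $G$. We have $a,c\le\sigma$, and $s\le\sigma(1-s)$, that is, $s\le\tau$. Comparing $G\cup A(G)$ with $S(G)\cup A(G)$ gives $1+a\le\mu(s+a)$, whence
\[
s\ge\rho-\tau a\ge1-\sigma .
\]
If $c\ge1-s$, then $\sigma\ge c\ge(1-s)/\sigma\ge\rho/\sigma$. If $a\le s$, then $a\le\sigma s$ and $\rho\le s+\tau a\le\tau(1+\sigma\tau)$. Both conclusions say that $\sigma^2+\sigma^3\ge1$, which is false. Therefore
\begin{equation}\label{sides}
c\le\sigma(1-s),\qquad s\le\sigma a .
\end{equation}

Fix a gap $G_*$ of positive length with two neighbours. At a point inserted in $G_*$, consider the ratio of the shorter adjacent gap to the longer. It starts with a value $s/(1-s)\ge(1-\sigma)/\sigma$. By \eqref{sides}, each cut of the longer gap either increases it or replaces it by a value $s/a\ge(1-\sigma)/\sigma$. So it is always at least $(1-\sigma)/\sigma$.

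Let $\G$ consist of the gaps $G\subset G_*$ at distance at least $4|G|$ from the ends of $G_*$. This family is nonempty and stable under $S$ and $B$. It is stable under $A$ and $C$ because $4/\sigma-1\ge4$.

For $G\in\G$, the gap $B(G)$ is longer than $S(G)$ and $C(G)$, so these are still its neighbours when it is cut. Suppose that $A(B(G))=S(G)$ and $C(B(G))=C(G)$. Applying \eqref{sides} and $1-s\le\tau(1+a)$ to $B(G)$, we get
\[
|C(G)|\le\sigma\tau\big(|B(G)|+|S(G)|\big)=\sigma\tau|G| .
\]
Thus $(1-\sigma)/\sigma\le\sigma\tau$, which again says that $\sigma^2+\sigma^3\ge1$. So the two neighbours are in the stated order.\done

We now fix $\sigma=0.74$, so that $\rho=0.574712\ldots$ and $\tau=0.425287\ldots$, and we suppose that a $\mu$-process exists. For $G\in\G$ and $k\ge0$, put
\[
G_k=B^k(G),\qquad \ell_k=|G_k|/|G|,\qquad x_k=|S(G_k)|/|G|=\ell_k-\ell_{k+1},
\]
with $x_{-2}=a_G$ and $x_{-1}=c_G$. By Proposition \ref{structure}, $A(G_k)$ has length $x_{k-2}|G|$, and
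\begin{equation}\label{UD}
x_{k-2}\le\sigma\ell_k,\qquad x_k\ge\rho\ell_k-\tau x_{k-2}\qquad(k\ge0).
\end{equation}
The second inequality can also be written $\ell_{k+1}\le\tau(\ell_k+x_{k-2})$. Hence
\[
x_k\le\sigma\ell_{k+2}\le\sigma\tau(\ell_{k+1}+x_{k-1})\le\sigma^2\ell_{k+1},
\]
and so
\begin{equation}\label{K}
s_G\le\kappa(1+c_G),\qquad x_{k+1}\le\kappa\ell_k,\qquad x_k\le b\,\ell_k\qquad(k\ge0),
\end{equation}
where
\[
\kappa=\frac{\sigma\tau}{1+\sigma\tau}=0.239377\ldots,\qquad b=\frac{\sigma^2}{1+\sigma^2}=0.353838\ldots
\]
In particular $a_G\ge(\rho-b)/\tau>0.5193$.

Let $Y=A(G)$. The piece $S(G)$ is adjacent to $Y$ and shorter, so it is still there when $Y$ is cut. We call $G$ \emph{high} if $S(G)=A(Y)$ and \emph{low} if $S(G)=C(Y)$. The ratio
\[
\omega_G=|S(G)|/|Y|=s_G/a_G
\]
equals $a_Y$ in the first case and $c_Y$ in the second. Note that $\omega_{G_k}=x_k/x_{k-2}$. We call $G$ \emph{double} if $G$ and $G_1$ are both high.

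Put
\[
h=\min\big(0.557,\ \inf\{\omega_G: G\in\G\text{ high}\}\big),\qquad \eta=\frac{\rho h}{h+\tau},
\]
so that $0.5193<h\le0.557$. For high $G$ we have $a_G\le s_G/h$, and \eqref{UD} gives
\begin{equation}\label{high}
s_G\ge\eta,\qquad\text{that is,}\qquad \frac{1-s_G}{s_G}\le\frac{\sigma(1+h)}{h}.
\end{equation}

\begin{prop}\label{rules}
Let $G\in\G$ and $Y=A(G)$.

{\rm(i)} If $G$ is high, then $G_2$ is low and $Y$ is high.

{\rm(ii)} If $G$ is low, then $G_2$ is high if and only if $B(Y)$ is low.

{\rm(iii)} The gap $S(G)$ is high.
\end{prop}
\proofof
Put $G'=Y$ if $G$ is high and $G'=B(Y)$ if $G$ is low. Then
\[
A(G')=S(G)=A(G_2),
\]
and $G'$ and $G_2$ lie on opposite sides of $S(G)$. So $S(G')$ and $S(G_2)$ are the two neighbours of $S(G)$ when it is cut, and exactly one of $G'$, $G_2$ is high. This proves (ii).

If $G$ is high, then \eqref{K} and \eqref{high} give
\[
\omega_{G_2}=x_2/x_0\le\kappa\ell_1/x_0\le\kappa\sigma(1+h)/h<h,
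\]
since $\kappa\sigma<0.1772$ and $h>0.5193$. So $G_2$ is low, and $G'=Y$ is high. This is (i). Finally, (iii) follows from (i), applied to whichever of $G'$, $G_2$ is high.\done

The next proposition involves the following functions of $h$:
\[
q=\frac\kappa h,\qquad
\theta=\frac{1/\sigma-q}{\mu+q},\qquad
\bar s=\frac{1-\eta}{1/\tau-\eta}=\frac{\tau(1+h)}{1+(1/\tau-\rho)h},
\]
\[
\gamma=\frac{\tau b}{h+\tau b},\qquad \bar\gamma=\frac{\tau\bar s}{h+\tau\bar s}.
\]

\begin{prop}\label{bounds}
Let $G\in\G$.

{\rm(i)} If $G_1$ is high, then $c_G\le q$. If $G$ is double, then $s_G\le\bar s$ and $c_G\le(1-\eta/\tau)/h$.

{\rm(ii)} If $G_1$ is low, then $c_G\ge\theta$.

{\rm(iii)} If $G_4$ is high, then $x_2\le\gamma\ell_1$. If $G_4$ is double, then $x_2\le\bar\gamma\ell_1$.
\end{prop}
\proofof
Write $c=c_G$.

(i) If $G_1$ is high, then $hc\le x_1\le\kappa$. The inequality $x_0\le\sigma\ell_2$ reads $x_0/\tau+x_1\le1$. If $G$ is double, we also have $x_0\ge\eta$ and $x_1\ge\eta(1-x_0)$, and both bounds follow.

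(ii) Let $Z=A(G_1)$, so that $c_Z=x_1/c$. If $B(Z)$ is high, then $x_1\le qc$ by (i). If $B(Z)$ is low, then $G_3$ is high by Proposition \ref{rules}, so $hx_1\le x_3\le\kappa\ell_2$. In both cases $x_1\le q\max(c,\ell_2)$, and
\[
1=x_0+x_1+\ell_2\le\mu\ell_2+x_1\le(\mu+q)\max(c,\ell_2).
\]
If $c\ge\ell_2$, this suffices, since $1/\sigma-q<1$. If $c<\ell_2$, the inequality $\ell_2\le\tau(x_1+\ell_2+c)$ gives
\[
c\ge\ell_2/\sigma-x_1\ge(1/\sigma-q)\ell_2\ge\theta .
\]

(iii) We have $\ell_4\le\tau(\ell_3+x_1)=\tau(\ell_1-x_2)$. If $G_4$ is high, then
\[
hx_2\le x_4\le b\,\ell_4\le\tau b(\ell_1-x_2).
\]
If $G_4$ is double, (i) allows us to replace $b$ by $\bar s$.\done

We now apply these bounds to a gap that almost attains the infimum $h$, and obtain an inequality for $h$ itself. An infimum is inserted into its own recursion in a similar way in \cite{BM}.

\begin{prop}\label{infimum}
We have $h=0.557$.
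\end{prop}
\proofof
Suppose that $h<0.557$. Let $G$ be high, and put
\[
v=\omega_G,\qquad Y=A(G),\qquad X=S(G),\qquad Z=S(Y).
\]
By Proposition \ref{rules}, the gaps $Y$, $X$, $Z$ are high. Thus $A(Y)=X$, $A(X)=Z$ and $A(Z)=S(X)$, which gives
\[
a_Z=v\,s_X/s_Y,\qquad s_Y\ge\rho(1-\sigma v).
\]

Put $g=\sigma(1+h)\gamma$. As a function of $h\in[0.519,0.557]$, it satisfies
\[
-0.22<g'<0,\qquad g\ge g(0.557)=0.24507\ldots>\kappa .
\]
The gap $G_2$ is low and $A(G_2)=X$, so $c_X=x_2/x_0$. If $B(X)$ is high, then $c_X\le\kappa/h$. If $B(X)$ is low, then $G_4$ is high, and Proposition \ref{bounds}(iii) with \eqref{high} gives $c_X\le\gamma(1-x_0)/x_0\le g/h$. In both cases \eqref{K} yields
\[
s_X\le\kappa(1+g/h).
\]
The same reasoning, with $Y$ in place of $G$, shows that if $B(Z)$ is low then
\[
\theta\le c_Z\le\gamma\,\frac{1-s_Y}{s_Y}\le\frac{\gamma\sigma(1+v)}{1-\sigma v}.
\]
If $B(Z)$ is high, then $Z$ is double and $s_Z\le\bar s$. In any case $\rho-\tau a_Z\le s_Z\le\kappa(1+c_Z)$.

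Now let $G$ vary so that $v\to h$, and put
\[
\alpha=\frac{\kappa\mu(h+g)}{1-\sigma h},\qquad \chi=\frac{g}{1-\sigma h}.
\]
Then $\limsup a_Z\le\alpha$, so one of the following holds:
\[
{\rm(a)}\quad \rho-\tau\alpha\le\bar s;\qquad\qquad
{\rm(b)}\quad \theta\le\chi\ \text{ and }\ \rho-\tau\alpha\le\kappa(1+\chi).
\]

On $[0.519,0.557]$ we have $1-\sigma h<0.62$, so the bounds on $g$ give $\alpha'>1/2$ and $\chi'>0$. Also $\theta$ is increasing and $\bar s'>-0.1$. Hence $\rho-\tau\alpha-\bar s$ is decreasing. At $h=0.557$ it equals
\[
0.33300\ldots-0.33281\ldots>0,
\]
so (a) is false. Next, $\chi\le\chi(0.557)<0.417$. If $h\ge0.545$, then $\theta>0.418$. If $h\le0.545$, then $\rho-\tau\alpha>0.3394>1.417\kappa$. So (b) is false too.\done

\begin{prop}\label{nodouble}
No gap of $\G$ is double.
\end{prop}
\proofof
With $h=0.557$ we have
\[
\eta>0.3258,\qquad (1-\eta/\tau)/h<0.42,\qquad \theta>0.4247,
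\]
\[
q<0.43,\qquad \gamma<0.2128,\qquad \bar\gamma<0.2027 .
\]
Let $G\in\G$ and $k\ge2$, and suppose that $G_k$ is low. The gap $A(G_k)=S(G_{k-2})$ is high, and it is double exactly when $G_{k+2}$ is low. Proposition \ref{bounds} and \eqref{K} therefore give
\begin{equation}\label{dich}
\begin{cases}
x_k<0.42\,x_{k-2}&\text{if $G_{k+2}$ is low,}\\
0.4247\,x_{k-2}<x_k<0.43\,\ell_{k+1}&\text{if $G_{k+2}$ is high.}
\end{cases}
\end{equation}
Since $x_{k-2}\le\sigma\ell_k$, in both cases $x_k<0.3108\,\ell_k$.

Suppose that $G$ is double. Then $G_2$ and $G_3$ are low, and \eqref{high} gives $x_0\ge\eta$, $x_1\ge\eta\ell_1$ and $\ell_2\le(1-\eta)^2<0.455$. If $G_4$ were high, \eqref{dich} would give
\[
\ell_2=x_2+\ell_3>(1+1/0.43)\cdot0.4247\cdot0.3258>0.46 .
\]
So $G_4$ is low.

We have $x_3<0.3108\,\ell_3$. Also $x_2<0.3108\,\ell_2$, whence $x_2<0.451\,\ell_3$. By \eqref{UD},
\[
x_4>(0.6892\rho-0.451\tau)\ell_3>0.204\,\ell_3>0.42\,x_2 .
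\]
By \eqref{dich}, $G_6$ is high. Proposition \ref{bounds}(iii), applied to $G_2$, now shows that $x_4<0.2128\,\ell_3$ and that $G_6$ is not double. So $G_7$ is low.

If $G_5$ is low, we use $\ell_5=\ell_3-x_3-x_4>0.4764\,\ell_3$. By \eqref{UD},
\[
x_5>(0.4764\rho-0.3108\tau)\ell_3>0.14\,\ell_3>0.42\,x_3,
\]
which contradicts \eqref{dich}.

If $G_5$ is high, it is double, and Proposition \ref{bounds}(iii), applied to $G_1$, gives $x_3<0.2027\,\ell_2$. But \eqref{dich} gives
\[
x_3>0.4247\,x_1\ge0.4247\,\frac{\eta}{1-\eta}\,\ell_2>0.205\,\ell_2 .
\]
Both cases are impossible.\done

Together with Propositions \ref{upper} and \ref{limit}, the last statement completes the proof of the theorem.

\begin{prop}\label{last}
There is no $1.74$-process.
\end{prop}
\proofof
Suppose that there is one, and take $G\in\G$. For $k\ge2$ the gap $A(G_k)=S(G_{k-2})$ is high and not double, so its big piece is low. By Proposition \ref{rules}, exactly one of $G_k$, $G_{k+2}$ is high. Thus $G_j$ is high for $j=3$ or $j=5$, and so is one of $G_{j-1}$, $G_{j+1}$. This produces a double gap, contrary to Proposition \ref{nodouble}.\done

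We close by indicating what each part of the argument says about the remaining interval.

\smallskip
$\bullet$ Proposition \ref{limit} holds for every $\mu>\mu_2$.

$\bullet$ Proposition \ref{structure} uses only $\sigma^2+\sigma^3<1$. Bevan's number $1+\sigma_0$ is therefore a threshold of a different kind: below it, successive big pieces must be cut alternately at their two ends. Proposition \ref{upper} shows that this constraint can be met.

$\bullet$ Propositions \ref{rules} to \ref{last} use the value $\sigma=0.74$, and Proposition \ref{nodouble} is false for $\sigma=0.75$. Indeed, in the construction of Proposition \ref{upper} the high gaps are those of types $P_0$, $Q_0$, $Q_1$, so every gap of type $Q_0$ is double.

\smallskip
The exact value of $\mu_2$ in $[1.74,1.75)$ remains open.

\end{document}
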